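\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cA}{\mathcal A}

\title{Step-down clump selection:\\ Finite-sample false discovery rate control\\ for clusters and scan statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an image or a sequence is searched for localized signals, the findings are clusters whose number, position and shape are determined by the data. Chumbley and Friston (2009) and Siegmund, Zhang and Yakir (2011) proposed controlling the false discovery rate (FDR) of these clusters, but their justifications rest on approximations that treat clusters as independent. We give a procedure with FDR at most the nominal level in finite samples, for every configuration of signals. It uses the Benjamini--Hochberg critical values with no correction factor. It applies to any family of overlapping regions whose statistics are increasing functions of independent noise, which includes cluster extent, cluster mass and peak height in smoothed images, and one-sided scans. The procedure merges findings that share noise, and it steps down rather than up. Both features matter. Without merging, the usual rules can exceed their level by an arbitrary factor. Stepping up can nearly double the FDR, although we prove that it never inflates it by more than $4.43$.
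\end{abstract}

\section{Introduction}

\subsection{A motivating example}
A functional imaging study produces a smoothed map of test statistics, one for each voxel of the brain. A standard model is
\begin{equation}\label{eq:image}
X=\mu+K\varepsilon ,
\end{equation}
where $\mu$ is the unknown activation, $\varepsilon$ has independent entries, and the smoothing matrix $K$ has nonnegative entries. The analyst thresholds the map at a height $u$, forms the connected components of $\{v:X_v>u\}$, and reports those that are large enough.

Three features of this practice shape the statistical problem. (1) The unit of discovery is the \emph{cluster}. One large active region can contribute thousands of correct voxels, so a small voxelwise FDR says little about how many of the reported clusters are spurious. (2) The clusters are \emph{formed from the data} that are used to test them. (3) Many regions may be active, and then familywise error control is needlessly strict. We would like the critical cluster size to fall as findings accumulate, while the expected fraction of spurious clusters stays below a level $q$. The same need arises elsewhere.

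\paragraph{Genome scans} A copy number gain is sought by sliding a window along a chromosome. Every gain produces a run of overlapping significant windows, and the run counts as one finding.

\paragraph{Spatial surveillance} Disease counts are aggregated over many overlapping sets of districts. Overlapping alarms are investigated as a single outbreak.

\subsection{Statistical challenges}

\paragraph{Hypotheses that the data define}
The Benjamini--Hochberg (BH) procedure \cite{BH} starts from a fixed list of hypotheses. The \emph{topological FDR} method of \cite{CF,CWFF} applies it to the observed clusters, with p-values from random field theory. For scans, \cite{SZY} compares the observed number of clumps with the number expected under the null. Its guarantee assumes that the false clumps are Poisson and independent of the true ones. These assumptions hold only approximately, since clusters compete for territory and a true cluster can absorb a false one. Guarantees for peak detection \cite{SGA,CS} are likewise asymptotic.

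\paragraph{Guarantees in finite samples}
The exact results we know address different versions of the question. In \cite{BHe} the clusters are fixed before the test data are seen. The bounds of \cite{PGVW} come from a confidence set for the entire null region, and those of \cite{ARI} concern the number of active voxels inside clusters. Focused BH \cite{KSB} and setwise selection \cite{OKG} allow structured findings, but they require positive dependence conditions, or else a correction of logarithmic order. The method of \cite{SJ} controls a Bayesian FDR. Nor can BH be trusted under dependence that merely looks benign \cite{Do,LZ}. To our knowledge it has remained open whether data-defined clusters can be selected at the BH critical values with a finite-sample frequentist guarantee.

\subsection{Our contribution}
We answer this question affirmatively for increasing statistics of independent noise with a known law. The proof has two parts. First, given the true findings, the p-values of the false findings are stochastically larger than independent uniforms. This uses two inequalities from percolation theory. Second, such domination is enough for the step-down form of BH to control the FDR at exactly its nominal level. The second fact is not evident, because the false discovery proportion is not monotone in the null p-values, and it is false for the step-up form.

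Section 2 sets up the problem and reviews our tools. Section 3 gives the procedure and its guarantee, and compares it with other rules. Section 4 treats images and scans, and shows that for scans the procedure reaches the detection threshold of independent tests. The appendices contain the supporting lemmas and remaining proofs.

\section{Problem setup and background}

\subsection{Controlled selection of clumps}
Let $\omega=(\omega_e)_{e\in E}$ be finitely many independent real random variables. We search a finite family $\cA$ of \textbf{regions}, which may overlap in any way. An unknown, nonrandom subfamily $\cA^0$ is null. Each region $A$ has a known, nonempty \textbf{footprint} $F_A\subset E$ and a p-value $p_A\in[0,1]$. The family is partitioned in advance into $m$ \textbf{classes} $\cA_1,\dots,\cA_m$, typically by location. We make two assumptions.
\begin{itemize}
\item[(A1)] \emph{Monotonicity.} Each $p_A$ is a nonincreasing function of $(\omega_e)_{e\in F_A}$. This function may depend on the unknown signal.
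\item[(A2)] \emph{Calibration within classes.} For every $j$ and $t\in[0,1]$,
\[
\PP\big(p_A\le t\text{ for some }A\in\cA_j\cap\cA^0\big)\le t .
\]
\end{itemize}
Thus $p_A$ is adjusted for the search within its own class only, for instance by the null distribution of the largest statistic in that class. No union bound over regions is needed.

Fix $q\in(0,1)$ and a screening level $\tau\in(0,q]$. A region is a \textbf{candidate} if $p_A\le\tau$. Two candidates are linked if their footprints intersect, and the connected components of the resulting graph are the \textbf{clumps}. A clump is null if all its members are null. If a procedure reports $R$ clumps, of which $V$ are null, then
\[
\FDP=V/\max(R,1),\qquad \FDR=\E[\FDP].
\]

In an unsmoothed image the clumps will be ordinary clusters. In a smoothed image, candidate clusters that share a noise variable count as one finding. One might hope to count them separately, and to blame any excess error on inexact p-values. The next result shows that exact p-values do not help. Here $\Phi$ is the standard normal distribution function.

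\begin{proposition}\label{prop:unmerged}
On a cycle of $n$ voxels let $X_v=\sqrt\rho\,\xi+\sqrt{1-\rho}\,\varepsilon_v$, with $\xi$ and the $\varepsilon_v$ independent standard normal, so that every cluster is false. Let $N(s)$ count the clusters above height $u$ with at least $s$ voxels, and let $\lambda(s)=\E N(s)$. Consider two rules:
\begin{itemize}
\item[(a)] report the clusters of size at least $s$, for the least $s$ with $\lambda(s)\le qN(s)$;
\item[(b)] apply BH at level $q$ to the $N(1)$ clusters, giving a cluster of size $s$ the p-value $\lambda(s)/\lambda(1)$.
\end{itemize}
For both rules and every $q$,
\[
\liminf_{\rho\uparrow1}\ \liminf_{n\to\infty}\ \FDR\ \ge\ 1-\Phi(u).
\]
\end{proposition}

Rules (a) and (b) are exactly calibrated versions of the proposals in \cite{SZY} and \cite{CF}. The lower bound does not depend on $q$.

\subsection{Background}

\paragraph{Stepping up and stepping down}
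Write $t_k=qk/m$. Given $m$ p-values, let $n(k)$ be the number that are at most $t_k$. The step-up (BH) and step-down procedures reject the p-values that are at most $t_R$, where respectively
\[
R=\max\{k\le m: n(k)\ge k\},\qquad R=\max\{k\le m: n(i)\ge i\text{ for all }i\le k\}.
\]
Neither rejects anything if no $k\ge1$ qualifies, and we then set $R=0$. In both cases $n(R)=R$ whenever $R\ge1$. Both control the FDR for independent p-values \cite{BH,Sa}.

\paragraph{Two correlation inequalities}
Harris's inequality \cite{Ha} states that, for independent real variables, a nonnegative nondecreasing function $W$ and a decreasing event $D$ satisfy $\E[W\one_D]\le\E[W]\,\PP(D)$. The van den Berg--Kesten inequality \cite{BK} states that two increasing events are no more likely to occur on disjoint sets of variables than on independent copies of all the variables. Baron and Kahn \cite{BaK} extended it to the largest number of events that occur disjointly. We need a version that covers all p-value thresholds at once, and we prove it by the same duplication argument.

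\section{Step-down clump selection}

\subsection{The procedure}
Ties are broken by a fixed ordering of the regions.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
\textbf{Procedure 1.}
\begin{enumerate}
\item Find the candidates and group them into clumps.
\item In each clump find the \emph{lead}, the member with the smallest p-value. Give the clump the p-value and the class of its lead.
\item In each class $j$ keep the clump with the smallest p-value, and call that p-value $P_j$. If the class has no clump, set $P_j=\infty$.
\item Apply the step-down procedure at level $q$ to $P_1,\dots,P_m$, and report the corresponding clumps.
\end{enumerate}}}
\medskip

\paragraph{Choosing the classes and the screening level}
Validity does not depend on these choices. For power, a class should be large compared with a typical clump, yet unlikely to contain two signals. Taking $\tau=q$ screens out nothing that could pass step 4. A smaller $\tau$ caps the thresholds and produces less merging.

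\subsection{Theoretical guarantees}

\begin{theorem}\label{thm:main}
Under (A1) and (A2), Procedure 1 satisfies $\FDR\le q$.
\end{theorem}

We give the argument here and prove its two supporting lemmas in Appendix A. Like the analysis of the multilayer knockoff filter \cite{KS}, it replaces a threshold with complicated dependence by a maximum over thresholds. Maximizing over all thresholds would cost a constant factor, as it does there. We maximize only over those that a step-down search can reach, and this costs nothing. The device of fixing the non-null p-values, and then counting the nulls needed to reach each rank, appears in \cite{BS}.

\begin{proof}
Let $a_j$ and $b_j$ be the smallest p-values of the non-null and of the null clumps of class $j$, with $\min\varnothing=\infty$. Then $P_j=\min(a_j,b_j)$. Define
\[
r_j=\min\{1\le k\le m:a_j\le t_k\},\qquad d(k)=k-\#\{j:r_j\le k\}.
\]
So $d(k)$ is the number of further classes needed to reach $k$ discoveries.

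\emph{Step 1: a monotone envelope.}
Hold $a$ fixed. For $x\in[0,\infty]^m$ put $n_x(k)=\#\{j:\min(a_j,x_j)\le t_k\}$, and let $R(x)$ be the step-down rank for these counts. Set $\psi_x(0)=0$ and
\[
\psi_x(k)=\frac{d(k)}k+\sum_{j:\,r_j\le k}\frac{\one\{x_j\le t_{r_j}\}}{r_j}\quad(k\ge1),
\qquad
M_a(x)=\max_{0\le k\le R(x)}\psi_x(k).
\]
Lowering $x$ cannot lower $R(x)$ or any $\psi_x(k)$. Hence $M_a$ is nonnegative and nonincreasing.

Suppose that $R=R(b)\ge1$. Since $n_b(R)=R$, exactly $d(R)$ of the selected classes have $r_j>R$. A selected class with $r_j\le R$ gives a false discovery only if $b_j\le a_j\le t_{r_j}$, and it then contributes $1/R\le1/r_j$ to the FDP. Therefore
\begin{equation}\label{eq:fdp}
\FDP\le\psi_b(R)\le M_a(b).
\end{equation}

\emph{Step 2: passing to independent uniforms.}
Let $U=(U_1,\dots,U_m)$ have independent uniform entries. Lemma \ref{lem:cond} shows that, for a nonincreasing function such as $M_a$, we may replace $b$ by $U$ while treating $a$ as fixed. It therefore suffices to prove
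\begin{equation}\label{eq:goal}
\E M_a(U)\le q\qquad\text{for every fixed }a .
\end{equation}

\emph{Step 3: the maximizer is monotone.}
Let $k^*(x)$ be the largest maximizer in the definition of $M_a(x)$. Suppose that $x'\le x$. Then $R(x')\ge R(x)\ge k^*(x)$, and $\psi_{x'}(k)-\psi_x(k)$ is nondecreasing in $k\ge0$. For $k<k^*(x)$ it follows that
\[
\psi_{x'}(k^*(x))-\psi_{x'}(k)\ \ge\ \psi_x(k^*(x))-\psi_x(k)\ \ge\ 0 .
\]
Thus $k^*(x')\ge k^*(x)$. We have used the fact that the available ranks form an interval starting at zero, which is special to stepping down.

\emph{Step 4: charging each class $q/m$.}
If $k^*\ge1$ then $n_x(k^*)\ge k^*$, which says that $d(k^*)\le\#\{j:r_j>k^*,\ x_j\le t_{k^*}\}$. With $\kappa_j(x)=\min(k^*(x),r_j)$ we obtain
\[
M_a(x)\le\sum_{j=1}^m\frac{\one\{\kappa_j(x)\ge1,\ x_j\le t_{\kappa_j(x)}\}}{\max(\kappa_j(x),1)} .
\]
What remains is the dependency control argument of \cite{BR}. Fix the coordinates other than $x_j$. Write $\kappa(y)$ for $\kappa_j$ as a function of $x_j=y$; it is nonincreasing by Step 3. Let $Y$ be the set of $y$ for which the indicator equals one, and suppose that it is nonempty. Let $k_0$ be the least value of $\kappa$ on $Y$, attained at $y_0$.

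Take any $y\in Y$. If $y\le y_0$, then $y\le t_{k_0}$. If $y>y_0$, then $\kappa(y)\le k_0$, so again $y\le t_{k_0}$. The $j$th term is thus at most $\one\{x_j\le t_{k_0}\}/k_0$, whose expectation under a uniform $x_j$ is $q/m$. Summing over $j$ proves \eqref{eq:goal}.
\end{proof}

Steps 1, 3 and 4 make no use of clumps. They show that step-down BH controls the FDR whenever, given the non-null p-values, the null p-values dominate independent uniforms. An adversary who sees all the data may thus increase the null p-values in any way.

\subsection{Relations with other methods}

\paragraph{Stepping up}
The methods of \cite{CF,SZY} step up. If we do the same, a rare and very significant null clump may swallow many others. The search then stops at a small rank, where that clump weighs heavily.

\begin{theorem}\label{thm:up}
Replace step 4 of Procedure 1 by the step-up procedure. Under (A1) and (A2), $\FDR\le4.43\,q$. For every $q\in(0,1)$, the supremum of the FDR over models satisfying (A1) and (A2) is at least
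\[
1-e^{-q}+qe^{-q}.
\]
This exceeds $q$, and is asymptotic to $2q$ as $q\downarrow0$.
\end{theorem}

\paragraph{Reporting regions instead of clumps}
A clump is counted as true if any of its members is non-null. An analyst may prefer to report individual regions, chosen greedily or by eye. This is possible at the price of an offset and a constant.

\begin{theorem}\label{thm:any}
Assume (A1) and (A2). Consider any rule that returns $R$ regions with pairwise disjoint footprints, at most one per class, and a number $\hat t<1$ that bounds their p-values. If $V$ of these regions are null, then
\[
\E\left[\frac{V}{1-m\log(1-\hat t)}\right]\le\frac32 .
\]
In particular, if $1-m\log(1-\hat t)\le qR$ whenever $R\ge1$, then $\E[V/\max(R,1)]\le3q/2$.
\end{theorem}

Both theorems are proved in Appendix B.

\section{Applications}

\subsection{Clusters in smoothed images}
Consider \eqref{eq:image} on a finite graph of voxels. Assume that the law of $\varepsilon$ is known and that no row of $K$ vanishes. Score a cluster $C$ by its extent $|C|$, its mass $\sum_{v\in C}(X_v-u)$, or its peak excess $\max_{v\in C}(X_v-u)$. Partition the voxels into ordered blocks $B_1,\dots,B_m$. Let $Z_j$ be the largest score of a cluster of $K\varepsilon$ that meets $B_j$, with $Z_j=0$ if there is none. Define
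\[
\pi(s)=\max_j\PP(Z_j\ge s).
\]
This is the familiar p-value for a search restricted to a small volume.

\begin{corollary}\label{cor:image}
Give each cluster of $X$ the p-value $\pi(\text{score})$, and as its class the first block that it meets. Retain the clusters with p-value at most $\tau$. Link two of them if they depend on a common entry of $\varepsilon$, and carry out steps 2--4 of Procedure 1. Call a reported clump false if $\mu\le0$ on all its voxels. Then $\FDR\le q$ for every $\mu$.
\end{corollary}

\begin{proof}
Take the regions to be all connected sets $C$ of voxels, classified by the first block met. Let $F_C=\{e:K_{ve}>0\text{ for some }v\in C\}$. Let $T_C(X)$ be the score of $C$ if $X>u$ throughout $C$, and zero otherwise. Put $p_C=\pi(T_C(X))$. Then (A1) holds because $K\ge0$.

If $C$ is in class $j$ and $\mu\le0$ on $C$, then $T_C(X)\le T_C(K\varepsilon)\le Z_j$. Hence $p_C\ge\pi(Z_j)$. Since $\PP(\pi(Z_j)\le t)\le t$, (A2) holds.

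Every candidate lies inside a retained cluster, which is itself a candidate with a p-value no larger. Break ties in favor of larger sets. The clumps and leads of Procedure 1 are then those described in the statement, and Theorem \ref{thm:main} applies.
\end{proof}

The proof mentions all connected sets, but the computation needs only the connected components. When $K$ is diagonal no clusters are merged.

\paragraph{Comparison with expected counts}
Suppose that the noise is stationary on a $D$-dimensional torus and that the blocks are cubes of side $L$. Then $m\pi(s)$ is at most the expected number of clusters of $K\varepsilon$ with score at least $s$, each counted once for every block that it meets. By stationarity, clusters of diameter $\Delta$ meet on average at most $(1+\Delta/L)^D$ blocks. Up to this boundary factor, our $k$th test $m\pi(s)\le qk$ is no stricter than the test $\lambda(s)\le qk$ of \cite{SZY}.

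\paragraph{Gaussian kernels of unbounded range}
Suppose that the noise is $N(0,K_\infty K_\infty^\top)$ with $K_\infty\ge0$. Obtain $K$ by setting its distant entries to zero, and let $\delta=2\|K_\infty\|\,\|K_\infty-K\|$ in operator norm. The matrix $KK^\top+\delta I-K_\infty K_\infty^\top$ is positive semidefinite, with norm at most $2\delta$. Adding independent Gaussian noise with this covariance gives model \eqref{eq:image} with smoothing matrix $[K\ \ \sqrt\delta I]$. So Corollary \ref{cor:image} applies exactly, at the cost of a perturbation that vanishes with the truncation error.

\subsection{Scanning a sequence}
Let $Y_i=\mu_i+\varepsilon_i$ for $1\le i<(m+1)\ell$, with independent standard normal noise. The regions are the windows $A$ of length $\ell$, each being its own footprint. A window is null if $\mu\le0$ on it. Class $j$ consists of the windows starting in $((j-1)\ell,j\ell]$. Set
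\[
T_A=\ell^{-1/2}\sum_{i\in A}Y_i,\qquad p_A=\exp\{-(T_A-2)_+^2/2\},\qquad\tau=q .
\]

\begin{proposition}\label{prop:power}
For this scan, Procedure 1 has $\FDR\le q$ for every $\mu$. Now fix $0<\beta<1$ and $r>\beta$. Suppose that $\mu=\sqrt{2r\log m/\ell}$ on $S=\lceil m^{1-\beta}\rceil$ windows, separated by gaps of length at least $\ell(\log m)^2$, and that $\mu=0$ elsewhere. As $m\to\infty$, with $\ell$ arbitrary, the fraction of these windows that belong to reported clumps tends to one in probability.
\end{proposition}

The boundary $r=\beta$ is the optimal one for $m$ independent Gaussian tests with $m^{1-\beta}$ signals \cite{AC}. A Bonferroni correction over the classes would require $r\ge1$. At this level of precision, neither the overlap of the windows nor stepping down costs any power.

\section{Conclusions}
Clusters and scan clumps can be selected at the BH critical values with a finite-sample guarantee, and with no Poisson approximation. Competition between clumps can only make their null p-values stochastically larger. A step-down search tolerates this at no cost, whereas a step-up search can lose a constant factor.

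\subsection*{Extensions}
Our results are one-sided. Assumption (A1) excludes signed filters and two-sided sums, such as those used to detect change points. The noise law must be known well enough to secure (A2), so permutation calibration under an unknown covariance is not covered. Finally, we have not determined the worst-case inflation for stepping up. For small $q$, Theorem \ref{thm:up} places it between $2$ and $4.43$.

\appendix

\section{Domination by independent uniforms}
A \emph{packing} chooses at most one null region from each class, with pairwise disjoint footprints. Its p-vector has as $j$th entry the p-value of the region chosen from class $j$, or $\infty$ if there is none.

\begin{lemma}\label{lem:bk}
Assume (A1) and (A2), and let $f:[0,\infty]^m\to[0,\infty]$ be measurable and nonincreasing. Let $W$ be the maximum of $f$ over the p-vectors of all packings. Then $\E W\le\E f(U)$.
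\end{lemma}

\begin{proof}
Let $\omega^1,\dots,\omega^m$ be independent copies of $\omega$. For $J\subset E$, define $W_J$ in the same way as $W$, except that regions of class $j$ read $\omega^j_e$ instead of $\omega_e$ for $e\in J$. Thus $W_\varnothing=W$. We claim that $\E W_J\le\E W_{J\cup\{e\}}$ for $e\notin J$.

Condition on all variables whose index is not $e$. Consider the packings in which no region outside class $j$ has $e$ in its footprint. Let $g_j(z)$ be the maximum of $f$ over these packings when coordinate $e$ takes the value $z$. By (A1), $g_j$ is nondecreasing. Every packing is of this kind for some $j$, because its footprints are disjoint. Hence
\[
W_J=\max_jg_j(\omega_e),\qquad W_{J\cup\{e\}}=\max_jg_j(\omega_e^j).
\]
For each $y$, the sets $\{z:g_j(z)>y\}$ are upper half-lines, and so they are nested. Conditionally,
\[
\PP(W_J>y)=\max_j\PP(g_j(\omega_e)>y)=\max_j\PP(g_j(\omega^j_e)>y)\le\PP(W_{J\cup\{e\}}>y).
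\]
This proves the claim, and therefore $\E W\le\E W_E$.

Finally, $W_E\le f(Q)$, where $Q_j=\min\{p_A(\omega^j):A\in\cA_j\cap\cA^0\}$. The $Q_j$ are independent, and by (A2) each is stochastically at least uniform. Hence $\E f(Q)\le\E f(U)$.
\end{proof}

\begin{lemma}\label{lem:cond}
Assume (A1) and (A2). Let $f_a(x)\ge0$ be jointly measurable and nonincreasing in $x$, with $\E f_a(U)\le c$ for every fixed $a$. Then the random vectors $a$ and $b$ in the proof of Theorem \ref{thm:main} satisfy $\E f_a(b)\le c$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of regions that belong to non-null clumps. Consider a fixed set $G\subset\cA$, possibly empty, such that every component of its footprint intersection graph contains a non-null region. Only such sets can occur as $\mathcal G$. Put $F=\bigcup_{A\in G}F_A$. Then $\{\mathcal G=G\}=C_G\cap D_G$, where
\begin{align*}
C_G&=\{p_A\le\tau\text{ for all }A\in G\},\\
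D_G&=\{p_A>\tau\text{ for all }A\notin G\text{ that are non-null or have }F_A\cap F\ne\varnothing\}.
\end{align*}
The event $C_G$ depends only on $\omega_F$. Given $\omega_F$, the event $D_G$ is decreasing in the remaining variables, by (A1). On $\{\mathcal G=G\}$, the vector $a$ equals a function $a_G$ of $\omega_F$.

Fix $\omega_F$. Let $W_G$ be the maximum of $f_{a_G}$ over the p-vectors of packings whose footprints avoid $F$. This is a nondecreasing function of the remaining variables. By Lemma \ref{lem:bk}, applied with the fixed function $f_{a_G}$, its expectation is at most $c$.

On $\{\mathcal G=G\}$, take the leads of the null clumps that attain the finite entries of $b$. They are null, and their footprints avoid $F$ and one another, because they lie in distinct null clumps. They form a packing with p-vector $b$, so $f_a(b)\le W_G$. Harris's inequality now gives
\[
\E\big[f_a(b)\one\{\mathcal G=G\}\mid\omega_F\big]\le\one_{C_G}\,\E[W_G\one_{D_G}\mid\omega_F]\le c\,\one_{C_G}\,\PP(D_G\mid\omega_F).
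\]
The expectation of the right side is $c\,\PP(\mathcal G=G)$. Summing over $G$ completes the proof.
\end{proof}

\section{Step-up and arbitrary selection rules}

\begin{proof}[Proof of Theorem \ref{thm:up}]
\emph{Upper bound.} Let $R\ge1$ be the step-up rank. The first inequality in \eqref{eq:fdp} used only $n_b(R)=R$, so it still holds. Exactly $d(R)$ classes have $r_j>R$ and $b_j\le t_R$. There are three cases.
\begin{itemize}
\item If $d(R)=0$, the term $d(R)/R$ vanishes.
\item If $d(R)=1$, let $j$ be the class in question. Set $h_j=\max\{0\le k\le m:k<r_j,\ d(k)\le1\}$, with $d(0)=0$. Then $h_j\ge R$. Also $n_b(h_j)\ge h_j-d(h_j)+1\ge h_j$, so $R=h_j$.
\item If $i=d(R)\ge2$, the $i$th smallest entry of $b$ satisfies $b_{(i)}\le t_R$. So $d(R)/R\le qi/(mb_{(i)})$.
\end{itemize}
Consequently $\FDP\le f_a(b)$ for the nonincreasing function
\[
f_a(x)=\sum_{j:\,r_j<\infty}\frac{\one\{x_j\le t_{r_j}\}}{r_j}+\sum_{j:\,h_j\ge1}\frac{\one\{x_j\le t_{h_j}\}}{h_j}+\max_{2\le i\le m}\frac{qi}{mx_{(i)}},
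\]
where the last term is zero if $m=1$. At $x=U$, each of the two sums has expectation at most $q$.

The last term is the quantity studied in \cite{DSZ}. Let $\Gamma_i$ be the arrival times of a unit Poisson process. Write $U_{(i)}=\Gamma_i/\Gamma_{m+1}$. These ratios are independent of $\Gamma_{m+1}$, and $\E[1/\Gamma_{m+1}]=1/m$. So the last term has expectation at most $q\,\E\sup_{i\ge2}i/\Gamma_i$.

The ballot theorem \cite{Ta} gives $\PP(\Gamma_i\le\alpha i\text{ for some }i\ge1)=\alpha$ for $0<\alpha\le1$. The inequality $\Gamma_i\le\alpha i$ holds for $i=1$ alone precisely when there is one arrival in $[0,\alpha]$ and the process restarted at time $\alpha$ has no such crossing. This has probability $\alpha e^{-\alpha}(1-\alpha)$. Integrating the tail,
\[
\E\sup_{i\ge2}\frac i{\Gamma_i}\le1+\int_0^1\frac{1-(1-\alpha)e^{-\alpha}}{\alpha}\,d\alpha
=2-e^{-1}+\sum_{k\ge1}\frac{(-1)^{k+1}}{k\cdot k!}<2.43 .
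\]
Lemma \ref{lem:cond} now gives $\FDR\le4.43\,q$.

\emph{Lower bound.} Fix $\eta\in(0,1)$ and take $k$ large. Let $m=k^2$, $v=\lceil(1-\eta)qk\rceil$ and $\tau=q$. Each of the first $k-v$ classes contains one non-null region, with a private footprint and constant p-value $t_k$. Every other class $j$ has two variables, $e_j$ and $e_j'$, and two null regions.
\begin{itemize}
\item The \emph{small} region has footprint $\{e_j\}$. Its p-value is $t_k$ when $\omega_{e_j}$ lies in an upper tail of probability $t_k-t_1$, and is $1$ otherwise.
\item The \emph{large} region has a footprint consisting of $e_j'$ and all the $e_i$. Its p-value is $t_1$ when $\omega_{e'_j}$ lies in an upper tail of probability $t_1$, and is $1$ otherwise.
\end{itemize}
Assumptions (A1) and (A2) hold.

With probability tending to $1-e^{-q}$, some large region is a candidate. All null candidates then form one clump, with p-value $t_1$. Since $k-v+1<k$, we have $R=1$ and $\FDP=1$.

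Otherwise every small candidate is its own clump. The number of these is binomial with mean asymptotic to $qk$, so it is at least $v$ with probability tending to one. All clumps are then reported, and $\FDP\ge v/k\ge(1-\eta)q$. Let $k\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
The null regions returned by the rule form a packing. By Lemma \ref{lem:bk}, it is enough to bound $\E f(U)$ for the nonincreasing function
\[
f(x)=\sup_{0\le t<1}\frac{\#\{j:x_j\le t\}}{1-m\log(1-t)} .
\]
Realize $-\log(1-U_j)$ as the first arrival times of $m$ independent unit Poisson processes. Superposing them and rescaling time gives $f(U)\le\sup_{s\ge0}\Pi(s)/(1+s)$, for a unit Poisson process $\Pi$.

We bound this supremum by the line-crossing argument of \cite{KS}. For $y>0$ let $\gamma=\log(1+y)$. Then $\exp\{\gamma\Pi(s)-ys\}$ is a martingale with mean one, and its maximal inequality gives
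\[
\PP\Big(\sup_{s\ge0}\frac{\Pi(s)}{1+s}>\frac{y}{\log(1+y)}\Big)\le e^{-y}.
\]
Since $y/\log(1+y)\le1+y/2$, the supremum has expectation at most $3/2$.
\end{proof}

\section{Proofs for the examples}

\begin{proof}[Proof of Proposition \ref{prop:unmerged}]
Put $z=(u-\sqrt\rho\,\xi)/\sqrt{1-\rho}$ and $\theta=1-\Phi(z)$. Given $\xi$, the voxels exceed $u$ independently with probability $\theta$. So for fixed $s$, as $n\to\infty$,
\[
N(s)/n\to(1-\theta)\theta^s\ \text{ in probability given }\xi,\qquad\lambda(s)/n\to g(s):=\E[(1-\theta)\theta^s].
\]

Let $\sigma=\sqrt{(1-\rho)/\rho}$, and let $\phi$ be the normal density. The density of $z$ is at most $\sigma/\sqrt{2\pi}$. For $z\le0$ we have $\Phi(z)\le\sqrt{\pi/2}\,\phi(z)$. For $z>0$ we have $s(1-\Phi(z))^{s-1}\le1$. Hence
\[
\int s\,\Phi(z)(1-\Phi(z))^s\,dz\le\sqrt{\pi/2}+1/\sqrt{2\pi}<\sqrt{2\pi},
\]
and so $g(s)\le\sigma/s$ for all $s\ge1$. By dominated convergence, $g(1)/\sigma\to\phi(u)\int\Phi(1-\Phi)>0$ as $\rho\uparrow1$. Thus $g(1)\ge c\sigma$ for $\rho$ near one, where $c>0$ depends only on $u$.

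When $\theta\ge1/2$, choose $s=\lfloor1/(1-\theta)\rfloor$. Then $\theta^s\ge1/4$ and $s(1-\theta)\ge1/2$. Rule (a) makes a discovery with conditional probability tending to one if $g(s)<q(1-\theta)\theta^s$, and this holds once $\sigma<q/8$. Rule (b) does so if $g(s)/g(1)<q\theta^{s-1}$, and this holds once $s>4/(cq)$.

For $\rho$ near one, both conditions therefore hold whenever $1-\theta$ is below a positive constant depending only on $u$ and $q$. The probability of this event tends to $\PP(\xi>u)$ as $\rho\uparrow1$. Any discovery gives $\FDP=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
\emph{Validity.} Assumption (A1) is clear. Take $\mu=0$. Within a class, $T_A$ is the statistic of the first window, plus a partial sum of entering terms, minus a partial sum of leaving terms. Each of these two partial sum processes embeds in a Brownian motion on $[0,1]$, so its expected maximum is less than one. The largest $T_A$ in the class therefore has mean at most $2$. By Gaussian concentration, it exceeds $2+y$ with probability at most $e^{-y^2/2}$. This gives (A2) for every $\mu$, and Theorem \ref{thm:main} applies.

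\emph{Separation.} Windows of the same class overlap, so each class has at most one clump, and step 3 discards nothing. If a clump crosses a gap between two signals, every class supported in that gap contains a candidate. Alternate classes have disjoint footprints. So this event has probability at most $q^{(\log m)^2/2-3}$ for each gap. By a union bound, with probability tending to one no clump contains two signal windows. On that event, the count $n(k)$ in step 4 is at least the number $I_k$ of signal windows with $p_A\le t_k$.

\emph{Reaching rank $(1-o(1))S$.} The count $I_k$ is binomial with $S$ trials and success probability
\[
1-\Phi\Big(2+\sqrt{2\log(m/(qk))}-\sqrt{2r\log m}\Big).
\]
Let $\eta=(r-\beta)/2$ and $k_0=\lceil Sm^{-\eta}\rceil$. For $k<k_0$, write $k=m^{1-y^2}$ with $y>0$, so that $y^2\ge\beta+\eta-o(1)$. Uniformly over these $k$,
\[
\E I_k/k=m^{\,y^2-\beta-(y-\sqrt r)_+^2+o(1)}\ge m^{\eta+o(1)},
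\]
because $y^2-(y-\sqrt r)_+^2\ge\min(y^2,r)$. A Chernoff bound and a union bound show that, with probability tending to one, $I_k\ge k$ for all $k<k_0$.

At $k=k_0$ the success probability tends to one, since $r>\beta+\eta$. Hence $I_{k_0}/S\to1$ in probability, while $k_0=o(S)$. With probability tending to one, the step-down search therefore passes rank $k_0$ and reports the clumps of all $I_{k_0}$ of these windows.
\end{proof}

\end{document}
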